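\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\forces}{\Vdash}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\claim}[1]{\medskip{\bf Claim #1}\quad}
\newcommand{\pfclaim}[1]{\smallskip Proof of Claim #1:\quad}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{When Does a Small Forcing Create Kurepa Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin and Shelah asked which forcing notions of size at most $\omega_1$ can add a Kurepa tree to a model of CH that has none. We show that both extreme answers occur. In the first part we prove that no $\omega_1$-preserving forcing of size at most $\omega_1$ adds a Kurepa tree after an inaccessible cardinal is L\'evy collapsed to $\omega_2$. In the second part, again from one inaccessible cardinal, we build a model of CH without Kurepa trees over which every forcing that adds a subset of $\omega_1$ adds a Kurepa tree. In particular, one Cohen real can create a Kurepa tree. This settles what remained of the three questions of Jin and Shelah. We close with some further questions.
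\end{abstract}

\maketitle

\section{Introduction}

Call a forcing notion \emph{small} if its size is at most $\omega_1$. Silver [Si] proved that there are no Kurepa trees in the \emph{L\'evy model}, which is obtained by collapsing an inaccessible cardinal to $\omega_2$ with countable conditions. The usual ways of adding a Kurepa tree approximate $\omega_2$ branches along with the tree, and so they are not small. Jin and Shelah [JS] asked whether a small $\omega_1$-preserving forcing can add one to a model of CH without Kurepa trees.

They obtained results in both directions. Over the L\'evy model, a small forcing creates no Kurepa tree if it adds no reals, if it is $(S,\omega)$-proper for a stationary $S$, or if it is one of certain forcings with finite conditions. Over another model of CH without Kurepa trees, an $\omega$-distributive Aronszajn tree does create one. They left three questions.
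\begin{enumerate}
\item[(Q1)] Can a small forcing which is proper, or merely $\omega_1$-preserving, create a Kurepa tree over the L\'evy model?
\item[(Q2)] If so, does every model of CH have a small $\omega_1$-preserving forcing that creates a Kurepa tree?
\item[(Q3)] Over some model of CH without Kurepa trees, can a small c.c.c.\ forcing create one? Can it have a stronger chain condition, such as caliber $\aleph_1$ or property $K$?
\end{enumerate}

Krueger and Stejskalov\'a [KS] answered the first half of (Q3). In their model CH holds, there are no Kurepa trees, and some Souslin tree becomes a Kurepa tree when one forces with it. Lambie-Hanson and Stejskalov\'a [LS] obtained such a Souslin tree together with the guessing model property. Souslin trees do not have property $K$, and the results we know about stronger chain conditions are preservation theorems. For instance, a $\sigma$-centered forcing cannot add a weak Kurepa tree to a model that has none (see [HLS] and [LS]). This says nothing under CH, where weak Kurepa trees exist. Honzik, Lambie-Hanson and Stejskalov\'a [HLS] record as open the question whether one Cohen real can create a Kurepa tree over any model at all.

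In Section 2 we prove that \emph{over the L\'evy model a small forcing creates a Kurepa tree if and only if it collapses $\omega_1$} (Theorem~\ref{levy}). So (Q1) has a negative answer, and the statement in (Q2) is false. The main step is a version of Silver's branch lemma for a forcing that is countably closed only in an inner model. The versions in [JS] and [U] assume a form of properness or a chain condition for the intermediate extension. Ours assumes only that $\omega_1$ survives.

In Section 3 we construct \emph{a model of CH without Kurepa trees over which a forcing of any size creates a Kurepa tree if and only if it adds a subset of $\omega_1$} (Theorem~\ref{main}). Over this model every atomless small forcing creates a Kurepa tree. Examples are Cohen, random and Sacks forcing, and the countably closed forcing for adding a subset of $\omega_1$. As Cohen forcing is countable, this answers the second half of (Q3) and the question from [HLS]. Both theorems use one inaccessible cardinal. This is necessary by Solovay's theorem that $\omega_2$ is inaccessible in $L$ if there are no Kurepa trees (see [K, Ch.~VII, Ex.~B9]).

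The plan of Section 3, adding a name for a Kurepa tree while collapsing an inaccessible, comes from [JS]. So does the idea of running Silver's splitting argument while keeping a top level countable. Our capturing sequences, and the way the Kurepa tree is finally read off, are modelled on Jensen's principle $\diamondsuit^+$ and the proof that it gives a Kurepa tree [K, Ch.~II, \S7]. The side conditions resemble those of Jensen--Solovay almost disjoint coding. The main new step is to locate the part of a condition on which a name depends (Lemmas~\ref{local} and~\ref{nobranch}).

Models are transitive models of ZFC, regarded as countable when generic filters are needed. An \emph{outer model} of $V$ is a model $W\supseteq V$ with the same ordinals. We write $q\le p$ when $q$ is stronger than $p$. A forcing is \emph{$\omega$-distributive} if it adds no countable sequences of ground model sets. An \emph{$\omega_1$-tree} is a downward closed $T\subseteq 2^{<\omega_1}$ whose levels $T_\alpha=T\cap 2^\alpha$ are countable and nonempty. A \emph{branch} of $T$ is a $b\in2^{\omega_1}$ all of whose proper initial segments are in $T$, and $T$ is a \emph{Kurepa tree} if it has more than $\omega_1$ branches. A Kurepa tree exists if and only if there is a family of more than $\omega_1$ functions on $\omega_1$ which has only countably many restrictions to each $\beta<\omega_1$. If $\dot b$ is a name for an element of $2^{\omega_1}$, we say that two conditions \emph{separate} $\dot b$ if for some $\nu$ they force different values of $\dot b(\nu)$. Standard facts on forcing, iterations and Borel codes can be found in [J] and [K].

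\section{Creating Kurepa Trees Can Be Impossible}

We begin with the branch lemma. It rests on the fact that a countable limit ordinal has uncountably many cofinal subsets of type $\omega$, although their proper initial segments are finite.

\begin{lemma}\label{branch}
Let $W$ be an outer model of $V$ and write $\omega_1$ for $\omega_1^V$. Let $\mu\ge2$, and let $\CC$ be the set of countable partial functions from $\omega_1$ to $\mu$, as computed in $V$, ordered by reverse inclusion. Suppose that $\omega_1$ is a cardinal in some $\CC$-generic extension of $W$. Then forcing with $\CC$ over $W$ adds no branch to any $\omega_1$-tree of $W$.
\end{lemma}

\begin{proof}
Since $\CC$ is weakly homogeneous, $\omega_1$ is a cardinal in every $\CC$-generic extension of $W$. For the same reason, if the lemma fails for $T\in W$, then there is a name $\dot b\in W$ which every condition forces to be a branch of $T$ outside $W$.

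In $V$, the forcing of countable partial functions from $[\omega_1]^{<\omega}\times\omega_1$ to $\mu$ is isomorphic to $\CC$. Let
\[h:[\omega_1]^{<\omega}\times\omega_1\to\mu\]
be generic for it over $W$. Then $\omega_1$ is a cardinal in $W[h]$. By density, the restriction of $h$ to $[\delta]^{<\omega}\times\delta$ is in $V$ for each $\delta<\omega_1$. For finite $d\subseteq\omega_1$ define
\[g_d(\beta)=h(d\cap\beta,\beta)\qquad(\beta<\omega_1).\]
The map $\beta\mapsto(d\cap\beta,\beta)$ is an injection in $V$, so $g_d$ is $\CC$-generic over $W$.

\claim{1.1} If $d\ne d'$, then there are $\nu<\gamma(d,d')<\omega_1$ such that $g_d\res\gamma(d,d')$ and $g_{d'}\res\gamma(d,d')$ force different values of $\dot b(\nu)$.

\pfclaim{1.1} Take $\rho<\omega_1$ with $d\cap\rho\ne d'\cap\rho$. The restrictions of $g_d$ and $g_{d'}$ to $\rho$ are in $V$. Their restrictions to $[\rho,\omega_1)$ come from disjoint sets of coordinates of $h$, and so are mutually generic over $W$. Hence $W[g_d]$ and $W[g_{d'}]$ have no element of $2^{\omega_1}\smallsetminus W$ in common. Thus $g_d$ and $g_{d'}$ interpret $\dot b$ differently, and the claim follows.

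\medskip

In $W[h]$ let $C$ be the club of those $\gamma<\omega_1$ such that $\gamma(d,d')<\gamma$ for all distinct finite $d,d'\subseteq\gamma$. Fix a limit point $\delta<\omega_1$ of $C$. Let $\mathcal E$ be the set of all $e\in V$ which are cofinal subsets of $\delta$ of order type $\omega$. This set is uncountable in $V$, and therefore in $W[h]$. For $e\in\mathcal E$ define
\[p_e(\beta)=h(e\cap\beta,\beta)\qquad(\beta<\delta).\]
Then $p_e\in V$, so $p_e\in\CC$. Choose $q_e\le p_e$ and $t_e\in T_\delta$ with $q_e\forces\dot b\res\delta=t_e$.

Let $e\ne e'$ be in $\mathcal E$. There is $\gamma\in C\cap\delta$ such that the finite sets $d=e\cap\gamma$ and $d'=e'\cap\gamma$ differ. We have $p_e\res\gamma=g_d\res\gamma$ and $p_{e'}\res\gamma=g_{d'}\res\gamma$. By Claim 1.1, $t_e\ne t_{e'}$. So $T_\delta$ is uncountable in $W[h]$, which is absurd.
\end{proof}

Let $\kappa$ be inaccessible in $V$. For $A\subseteq\kappa$ let $Lv(A)$ be the set, computed in $V$, of countable partial functions $p$ on $A\times\omega_1$ with $p(\alpha,\beta)<\alpha$, ordered by reverse inclusion. We use the following standard fact [C, \S14]: if $\mu^\omega=\mu>\omega_1$, then a separative countably closed forcing of size $\mu$ which collapses $\mu$ to $\omega_1$ has the same Boolean completion as the forcing $\CC$ above. Dense embeddings are absolute, so the two forcings also have the same generic extensions over any outer model.

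\begin{theorem}\label{levy}
Let $G\subseteq Lv(\kappa)$ be generic over $V$, let $\PP$ be a small forcing in $V[G]$, and let $H\subseteq\PP$ be generic over $V[G]$. Then $V[G][H]$ has a Kurepa tree if and only if $\omega_1^V$ is countable in $V[G][H]$.
\end{theorem}

\begin{proof}
All cardinals $\ge\kappa$ are preserved. If $\omega_1^V$ is collapsed, then $\kappa$ is the new $\omega_1$ and $(2^{<\kappa})^V$ is a Kurepa tree. This direction was observed in [JS].

Suppose that $\omega_1$ is preserved. We may assume that the underlying set of $\PP$ is a subset of $\omega_1$. Put $G_\xi=G\cap Lv(\xi)$. Each subset of $\omega_1$ in $V[G][H]$ has a $\PP$-name coded by a subset of $\omega_1$. By the $\kappa$-c.c.\ of $Lv(\kappa)$, it belongs to $V[G_\xi][H]$ for all large $\xi<\kappa$.

Let $T$ be an $\omega_1$-tree in $V[G][H]$. Choose an infinite $\eta<\kappa$ such that $\PP\in V[G_\eta]$ and $T$ is an $\omega_1$-tree in $W=V[G_\eta][H]$. Let $b\in V[G][H]$ be a branch of $T$. Choose a cardinal $\mu<\kappa$ of $V$, above $\eta$ and $\omega_1$, such that $\mu^\omega=\mu$ in $V$ and $b\in V[G_{\mu+1}][H]$. By the product lemma, $V[G_{\mu+1}][H]$ is a generic extension of $W$ by $Lv([\eta,\mu])$, and hence by $\CC$. In this extension $\omega_1$ is a cardinal. So $b\in W$ by Lemma~\ref{branch}.

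Since $\kappa$ is inaccessible in $W$, the tree $T$ has fewer than $\kappa$ branches there. Therefore it has at most $\omega_1$ branches in $V[G][H]$.
\end{proof}

\noindent{\bf Remark:}\quad The bound on the size is optimal. The L\'evy model satisfies CH, so it has a countably closed forcing of size $\omega_2$ that adds a Kurepa tree.

\section{Creating Kurepa Trees Can Be Unavoidable}

We now build a model without Kurepa trees over which any new $x\in2^{\omega_1}$ defines one. Each step of an iteration will add a sequence of Borel sets that turns $x$ into one branch of this tree. The sequence yields nothing when it is applied to an $x$ that was present before that step. We prepare the ground model, study a single step, and then iterate.

\begin{definition}
Let $\vec M=\langle M_\alpha:\alpha<\omega_1\rangle$ be a $\subseteq$-increasing sequence of countable elementary submodels of $H(\omega_1)$ with $\alpha\in M_\alpha$. A countable $N\prec H(\lambda)$ is \emph{captured} if its transitive collapse $\bar N$ belongs to $M_{N\cap\omega_1}$. We call $\vec M$ a \emph{capturing sequence} if for every set $X$ and all sufficiently large regular $\lambda$ there is a captured $N\prec H(\lambda)$ with $X\in N$.
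\end{definition}

Each $M_\alpha$ is transitive. If $\vec M$ is capturing, then every real lies in some $M_\alpha$, so CH holds.

Let $N$ be captured, let $\delta=N\cap\omega_1$, and let $\pi:N\to\bar N$ be the collapse. There is an enumeration $\langle e_n:n<\omega\rangle$ of $N$ with $\langle\pi(e_n):n<\omega\rangle\in M_\delta$. Suppose that elements $X_n$ of $N$ are chosen recursively. Each $X_n$ is to be the first element in the enumeration that satisfies in $N$ a fixed formula, whose parameters are $\langle X_i:i<n\rangle$, $\langle e_i:i\le n\rangle$ and a fixed element of $N$. We call such a recursion \emph{canonical}. It can be carried out in $H(\omega_1)$ using $\bar N$, so
\[\langle\pi(X_n):n<\omega\rangle\in M_\delta.\]
A canonical recursion may refer to a list of the dense open sets in $N$, or to a cofinal sequence in $N\cap\xi$ for some $\xi\in N$, since these can be read off the enumeration. Note also that $\pi$ fixes each element of $N\cap H(\omega_1)$, and in particular each Borel code in $N$.

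A decreasing sequence in $\PP\cap N$ is \emph{$N$-generic} if it meets every dense open subset of $\PP$ that belongs to $N$. Recall that, for large $\lambda$, a lower bound of such a sequence forces that $N[\dot G]$ is an elementary submodel of the new $H(\lambda)$, that $N[\dot G]\cap\omega_1=\delta$, and that the collapse of $N[\dot G]$ is $\bar N[\bar g]$. Here $\bar g$ is the filter generated by the image of the sequence under $\pi$.

\begin{lemma}\label{prep}
There is a countably closed forcing of size $2^\omega$ that adds a capturing sequence.
\end{lemma}

\begin{proof}
Force with the $\subseteq$-increasing sequences $\langle M_\alpha:\alpha<\gamma\rangle$, $\gamma<\omega_1$, of countable elementary submodels of $H(\omega_1)$ with $\alpha\in M_\alpha$, ordered by end-extension. Given a condition $p$, a name $\dot X$ and a large $\lambda$, take a countable $N\prec H(\lambda)$ containing $p$ and $\dot X$, and an $N$-generic sequence below $p$. The union of this sequence has length $\delta=N\cap\omega_1$. Extend it by a model $M_\delta$ that has $\bar N[\bar g]$ as an element. The resulting condition forces that $N[\dot G]$ is captured.
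\end{proof}

From now on $V$ is a model with a capturing sequence $\vec M$. For $\gamma<\omega_1$ give $2^\gamma$ and $\mathcal P(\gamma)$ the product topology. For $t\in2^\gamma$ let
\[K(t)=\{h(t): h:2^\gamma\to\mathcal P(\gamma)\text{ is a Borel function with a code in }M_\gamma\}.\]
This set is countable. For $\beta\le\gamma$ and $B\subseteq\gamma$ we clearly have:
\begin{equation}\tag{$*$}
\text{if }B\cap\beta\in K(t\res\beta)\text{ and }B\smallsetminus\beta\text{ is finite, then }B\in K(t).
\end{equation}
If $f=\langle f(\beta):\beta<\alpha\rangle$ with $f(\beta)\subseteq2^{\beta+1}$, and $x\in2^\gamma$, where $\alpha,\gamma\le\omega_1$, put
\[f[x]=\{\beta<\min(\alpha,\gamma):x\res(\beta+1)\in f(\beta)\}.\]
For $z\in2^{\omega_1}$ and $\beta<\omega_1$ let $z^{(\beta)}=(z\res\beta)\cat\langle1-z(\beta)\rangle$.

\begin{definition}\label{Q}
Let $a\subseteq\omega_1$. The conditions of $\QQ(a)$ are the triples $q=\langle\alpha_q,f_q,Z_q\rangle$ such that
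\begin{enumerate}
\item[(a)] $\alpha_q$ is a countable ordinal, called the \emph{height} of $q$;
\item[(b)] $f_q=\langle f_q(\beta):\beta<\alpha_q\rangle$, where $f_q(\beta)$ is a Borel subset of $2^{\beta+1}$;
\item[(c)] $Z_q$ is a countable subset of $2^{\omega_1}$ on which $z\mapsto z\res\alpha_q$ is one-to-one;
\item[(d)] $f_q[t]\in K(t)$ whenever $\gamma\le\alpha_q$ and $t\in2^\gamma$;
\item[(e)] if $\gamma\le\alpha_q$ is a limit ordinal and $a\cap\gamma\notin M_\gamma$, then $f_q[t]$ is bounded in $\gamma$ for each $t\in2^\gamma$.
\end{enumerate}
We let $r\le q$ if $f_q\subseteq f_r$, $Z_q\subseteq Z_r$, and
\[z\res(\beta+1)\notin f_r(\beta)\quad\text{and}\quad z^{(\beta)}\in f_r(\beta)\]
for all $z\in Z_q$ and $\alpha_q\le\beta<\alpha_r$.
\end{definition}

Thus putting $z$ into $Z_q$ is a promise about the levels from $\alpha_q$ on. The set $f[x]$ gains no point while $x$ follows $z$, and it gains the point at which $x$ leaves $z$.

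For $\alpha_q\le\alpha<\omega_1$ let $q^\alpha$ be the extension of $q$ of height $\alpha$ given by $Z_{q^\alpha}=Z_q$ and
\[f_{q^\alpha}(\beta)=\{z^{(\beta)}:z\in Z_q\}\qquad(\alpha_q\le\beta<\alpha).\]
By (c), each set $f_{q^\alpha}[t]\smallsetminus\alpha_q$ has at most one element. So (e) holds for $q^\alpha$, and (d) holds by $(*)$. Clause (c) also gives $q^\alpha\le q$.

\begin{lemma}\label{basic}
Let $a\subseteq\omega_1$.
\begin{enumerate}
\item For each $z\in2^{\omega_1}$, the conditions $q$ with $z\in Z_q$ are dense in $\QQ(a)$.
\item For each $\epsilon<\omega_1$ there is a dense set of $q$ such that $\alpha_q=\beta+1$ for some $\beta\ge\epsilon$ and $f_q(\beta)=2^{\beta+1}\smallsetminus\{z\res(\beta+1):z\in Z_q\}$.
\item Let $\langle q_n:n<\omega\rangle$ be decreasing, with heights below $\delta$ and cofinal in $\delta$, where $\delta$ is a limit ordinal. Let $f=\bigcup_nf_{q_n}$. If $a\cap\delta\in M_\delta$ and $f[t]\in K(t)$ for all $t\in2^\delta$, then $\langle\delta,f,\bigcup_nZ_{q_n}\rangle$ is a lower bound of the sequence. The hypothesis on $f$ holds whenever $f$ has a code in $M_\delta$.
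\item $\QQ(a)$ is $\omega$-distributive.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pass from $q$ to $q^\alpha$, where $\alpha$ is so large that the members of $Z_q\cup\{z\}$ have distinct restrictions to $\alpha$, and add $z$. For (2), pass to $q^\beta$ and add the stated top level. The result satisfies (d) by $(*)$, and it extends $q^\beta$ by (c). Part (3) is immediate from the definitions.

For (4), take a captured $N$ containing $\vec M$, $a$, a given condition and a given sequence of dense open sets. Build an $N$-generic sequence below the condition by a canonical recursion. Its heights are cofinal in $\delta=N\cap\omega_1$, the corresponding $f$ has a code in $M_\delta$, and $a\cap\delta=\pi(a)\in M_\delta$. Now apply (3).
\end{proof}

In outer models we reinterpret Borel sets and functions by their codes. This gives a meaning to $f[x]$ and $K(t)$ for new $x$ and $t$, and $K(t)$ is still countable.

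\begin{lemma}\label{generic}
Let $G\subseteq\QQ(a)$ be generic over $V$ and let $F=\bigcup_{q\in G}f_q$.
\begin{enumerate}
\item The set $2^{\omega_1}\cap V$ has size $\omega_1$ in $V[G]$. In particular $V[G]$ has a new subset of $\omega_1$.
\item Let $W$ be an outer model of $V[G]$ with the same $\omega_1$, and let $x\in 2^{\omega_1}$ be in $W\smallsetminus V$. Then $F[x]$ is unbounded in $\omega_1$, and $F[x]\cap\gamma\in K(x\res\gamma)$ for all $\gamma<\omega_1$. Moreover $a\cap\gamma\in M_\gamma$ for every limit point $\gamma<\omega_1$ of $F[x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $z\in2^{\omega_1}\cap V$ choose $q\in G$ with $z\in Z_q$, and send $z$ to $z\res\alpha_q$. Suppose that distinct $z$ and $w$ have the same image, and let $\beta$ be their first difference. Then $z^{(\beta)}=w\res(\beta+1)$. The promise for $z$ puts this sequence into $F(\beta)$, and the promise for $w$ keeps it out. So the map is one-to-one. Its range has size at most $\omega_1$ by CH.

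(2) Given $\epsilon<\omega_1$, take $q\in G$ and $\beta\ge\epsilon$ as in Lemma~\ref{basic}(2). If $\beta\notin F[x]$, then $x\res(\beta+1)=z\res(\beta+1)$ for some $z\in Z_q$. Since $x\notin V$, there is a first $\gamma>\beta$ at which $x$ and $z$ differ. Then $x\res(\gamma+1)=z^{(\gamma)}$, so $\gamma\in F[x]$. Thus $F[x]$ is unbounded.

For a fixed $\gamma$, clause (d) says that a certain countable family of Borel sets covers $2^\gamma$. So does (e), when $a\cap\gamma\notin M_\gamma$. Such statements are $\Pi^1_1$ in the codes, so they hold in $W$. This gives the other two assertions.
\end{proof}

Our next aim is to show that $\QQ(a)$ adds no branches to $\omega_1$-trees. We shall need continuum many decreasing sequences that decide a branch differently, but give only countably many sets $f[t]$ at each single $t$. For this we keep track of where two conditions differ.

An \emph{$\alpha$-region} is a set $\{x\in2^{\omega_1}:x\res\alpha\in B\}$ with $B\subseteq2^\alpha$ Borel. A \emph{region} is an $\alpha$-region for some $\alpha<\omega_1$. For $t\in2^{<\omega_1}$ let $[t]$ be the region $\{x:t\subseteq x\}$. Regions are always computed in $V$, and they form a Boolean algebra. The \emph{state} of a condition $q$ at $x\in2^{\omega_1}$ is
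\[q(x)=\langle f_q[x],\ Z_q\cap[x\res\alpha_q]\rangle.\]
For conditions $q$ and $r$ of the same height $\alpha$ let
\[D(q,r)=\{x\in2^{\omega_1}:q(x)\ne r(x)\}.\]
This is an $\alpha$-region, and it is empty only if $q=r$. Also $D(p,r)\subseteq D(p,q)\cup D(q,r)$.

\begin{lemma}\label{copy}
\begin{enumerate}
\item Let $q,q_0,q_1$ have height $\alpha$ and let $u$ be an $\alpha$-region. Suppose that $q(x)=q_0(x)$ for $x\in u$ and $q(x)=q_1(x)$ for $x\notin u$. If $r_0\le q_0$ and $r_1\le q_1$ have the same height, then there is $r\le q$ of that height with $r(x)=r_0(x)$ for $x\in u$ and $r(x)=r_1(x)$ for $x\notin u$.
\item Let $\langle q_i:i\in I\rangle$ be conditions of the same height, let $j\in I$, and let $r\le q_j$. Then there are $r_i\le q_i$ of height $\alpha_r$ such that $r_j=r$ and $D(r_i,r_{i'})\subseteq D(q_i,q_{i'})$ for all $i,i'\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
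(1) Let $f_r\res\alpha=f_q$. For $\alpha\le\beta<\alpha_{r_0}$ put
\[f_r(\beta)=\{t\in f_{r_0}(\beta):[t]\subseteq u\}\cup\{t\in f_{r_1}(\beta):[t]\cap u=\emptyset\},\]
and let $Z_r=(Z_{r_0}\cap u)\cup(Z_{r_1}\smallsetminus u)$. Membership in $u$ depends only on the first $\alpha$ coordinates, so (b) and (c) hold and the states are as required. Clauses (d) and (e) concern one $t$ at a time, and $f_r[t]$ is always $f_{r_0}[t]$ or $f_{r_1}[t]$. So $r$ is a condition.

If $z\in Z_q\cap u$, then $z\in Z_{q_0}$, because $q(z)=q_0(z)$. Hence $z\in Z_r$, and $r$ keeps the promise for $z$ because $r_0$ does. For $z\in Z_q\smallsetminus u$ use $q_1$ and $r_1$. Thus $r\le q$.

(2) By (1) there is $r_i\le q_i$ which has the states of $r$ outside $D(q_i,q_j)$ and the states of $q_i^{\alpha_r}$ on $D(q_i,q_j)$. Then $r_j=r$. Suppose that $q_i(x)=q_{i'}(x)$. If this state is $q_j(x)$, then $r_i(x)=r(x)=r_{i'}(x)$. Otherwise
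\[r_i(x)=q_i^{\alpha_r}(x)=q_{i'}^{\alpha_r}(x)=r_{i'}(x),\]
since $q^\alpha(x)$ is determined by $x$, $q(x)$, $\alpha_q$ and $\alpha$.
\end{proof}

We refer to (2) as \emph{copying} the extension $r$ to the family.

\begin{definition}
Let $\dot b$ be a $\QQ(a)$-name for an element of $2^{\omega_1}$ and let $u$ be a region. A condition $q$ \emph{splits $\dot b$ in $u$} if it has extensions $r_0,r_1$ of the same height which separate $\dot b$ and satisfy $D(r_0,r_1)\subseteq u$. Given a generic filter $G$, we call $u$ \emph{essential} for $\dot b$ if every $q\in G$ splits $\dot b$ in $u$.
\end{definition}

\begin{lemma}\label{sep}
Let $\langle q_i:i\in I\rangle$ be conditions of the same height, let $j\ne j'$ be in $I$, and suppose that $q_j$ splits $\dot b$ in $u$. Then there are $r_i\le q_i$ of the same height such that $r_j$ and $r_{j'}$ separate $\dot b$ and, for all $i,i'\ne j$,
\[D(r_i,r_{i'})\subseteq D(q_i,q_{i'})\quad\text{and}\quad D(r_j,r_i)\subseteq D(q_j,q_i)\cup u.\]
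\end{lemma}

\begin{proof}
Let $p,p'\le q_j$ force different values of $\dot b(\nu)$, with $D(p,p')\subseteq u$. Copy $p$ to the family, and then adjoin $p'$ as an extra member. Extend the member with index $j'$ so that it decides $\dot b(\nu)$, and copy this extension to the enlarged family. This defines $r_i$ for $i\ne j$. One of the resulting extensions of $p$ and $p'$ disagrees with $r_{j'}$ about $\dot b(\nu)$. Let that one be $r_j$. The inclusions follow from Lemma~\ref{copy}(2) and the triangle inclusion for $D$.
\end{proof}

\begin{lemma}\label{local}
Let $G\subseteq\QQ(a)$ be generic over $V$, and let $\dot b$ be a name for an element of $2^{\omega_1}$ with $\dot b_G\notin V$. Then one of the following holds.
\begin{enumerate}
\item[(i)] There is in $V$ a decreasing sequence $\langle u_n:n<\omega\rangle$ of regions with empty intersection, each of which is essential for $\dot b$.
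\item[(ii)] There is $w\in2^{\omega_1}\cap V[G]$ such that $[w\res\beta]$ is essential for $\dot b$ for every $\beta<\omega_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that the inessential regions form a proper ideal. The empty region is inessential, and so is any subregion of an inessential one. If $q$ does not split $\dot b$ in $2^{\omega_1}$, then no two extensions of $q$ separate $\dot b$, since any two can be extended to a common height. Such a $q$ decides all of $\dot b$, so it is not in $G$. Hence $2^{\omega_1}$ is essential.

Let $u$ and $v$ be inessential. Choose $q\in G$ which splits $\dot b$ in neither of them, and for which $u$ is an $\alpha_q$-region. Suppose that $r_0,r_1\le q$ force different values of $\dot b(\nu)$ and $D(r_0,r_1)\subseteq u\cup v$. By Lemma~\ref{copy}(1) there is $r\le q$ with the states of $r_1$ on $u$ and the states of $r_0$ elsewhere. Then
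\[D(r,r_0)\subseteq u\quad\text{and}\quad D(r,r_1)\subseteq v.\]
Extend $r$ to decide $\dot b(\nu)$, and copy the extension to $r_0$ and $r_1$. The value chosen disagrees with that of $r_0$ or with that of $r_1$. So $q$ splits $\dot b$ in $u$ or in $v$, a contradiction. Thus $u\cup v$ is inessential.

In $V[G]$ take an ultrafilter $\mathcal U$ on the algebra of regions which contains only essential regions. Define $w\in2^{\omega_1}$ by requiring that $\{x:x(\nu)=w(\nu)\}\in\mathcal U$ for each $\nu$. Every $w\res\beta$ is in $V$ by Lemma~\ref{basic}(4). If every $[w\res\beta]$ is in $\mathcal U$, then (ii) holds. Otherwise fix $\beta$ with $[w\res\beta]\notin\mathcal U$ and enumerate it in $V$ as $\{\nu_i:i<\omega\}$. The regions
\[u_n=\{x:x(\nu_i)=w(\nu_i)\text{ for all }i\le n\}\smallsetminus[w\res\beta]\]
belong to $\mathcal U$ and witness (i).
\end{proof}

\begin{lemma}\label{nobranch}
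Forcing with $\QQ(a)$ adds no branch to any $\omega_1$-tree of $V$.
\end{lemma}

\begin{proof}
Suppose that $G$ is generic and $b_0\in V[G]\smallsetminus V$ is a branch of an $\omega_1$-tree $T\in V$. Working in $V[G]$, we choose $\ell\le\omega$ and, for $k<\ell$, elements $b_k$ of $2^{\omega_1}\smallsetminus V$ with names $\dot b_k$. Given $b_k$, choose $\dot b_k$ and apply Lemma~\ref{local} to it. If (i) holds, or if (ii) holds with some $w\in V$, stop and put $\ell=k+1$. Otherwise let $b_{k+1}$ be a $w$ as in (ii). If the process never stops, put $\ell=\omega$.

Choose $\rho<\omega_1$ such that $b_k\res\rho=b_{k'}\res\rho$ implies $b_k=b_{k'}$, and let $c_k=b_k\res\rho$. The sequences $\langle\dot b_k:k<\ell\rangle$ and $\langle c_k:k<\ell\rangle$ are in $V$. Note that a condition which forces $u$ to be essential for a name splits that name in $u$. By the forcing theorem and Lemma~\ref{basic}(1), some $q^*\in G$ therefore has the following properties in $V$.
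\begin{enumerate}
\item[(A)] $q^*$ forces that $\dot b_0$ is a branch of $T$, that $\dot b_k\res\rho=c_k$ for all $k<\ell$, and that $\dot b_k=\dot b_{k'}$ whenever $c_k=c_{k'}$.
\item[(B)] If $k+1<\ell$, $q\le q^*$, $t\in 2^{<\omega_1}$ and $q\forces t\subseteq\dot b_{k+1}$, then $q$ splits $\dot b_k$ in $[t]$.
\item[(C)] If $\ell<\omega$, then one of the following holds, and we fix which one.
\begin{enumerate}
\item[(C1)] There is a decreasing sequence of regions $u_n$ with empty intersection such that every $q\le q^*$ splits $\dot b_{\ell-1}$ in every $u_n$.
\item[(C2)] There is $w\in Z_{q^*}$ such that every $q\le q^*$ splits $\dot b_{\ell-1}$ in every $[w\res\beta]$.
\end{enumerate}
\end{enumerate}

The rest of the proof takes place in $V$. Take a captured $N$ containing $\vec M$, $a$, $T$, $q^*$, the two sequences above, and the witness for (C) if there is one. Let $\delta=N\cap\omega_1$. From the enumeration of $N$ read off ordinals $\rho\le\beta_0<\beta_1<\cdots$ cofinal in $\delta$. In case (C2) put $u_n=[w\res\beta_n]$, and if $\ell=\omega$ put $u_n=\emptyset$.

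We construct $q_s\in\QQ(a)\cap N$ and $\langle c^s_k:k<\ell\rangle$ for $s\in2^{<\omega}$, so that the following hold for all $n$, all $s,s'\in2^n$ (possibly equal) and all $i,i'<2$.
\begin{enumerate}
\item $q_{s\cat i}\le q_s\le q^*$, and $q_s$ and $q_{s'}$ have the same height, which is at least $\beta_n$.
\item $q_s\forces\dot b_k\res\beta_n=c^s_k$ for all $k<\ell$.
\item $q_{s\cat0}$ and $q_{s\cat1}$ separate $\dot b_k$ for each $k<\min(n+1,\ell)$.
\item $D(q_{s\cat i},q_{s'\cat i'})\subseteq D(q_s,q_{s'})\cup v_s\cup v_{s'}$, where $v_s=u_n\cup\bigcup_{k<\ell}[c^s_k]$.
\end{enumerate}

The condition $q_\emptyset$ exists by $\omega$-distributivity. Given level $n$, start with the family indexed by $2^{n+1}$ which has $q_s$ at both $s\cat0$ and $s\cat1$. For each of the finitely many pairs $s\in2^n$, $k<\min(n+1,\ell)$, apply Lemma~\ref{sep} to the current family with $j=s\cat0$, $j'=s\cat1$ and the name $\dot b_k$. Use the region $[c^s_{k+1}]$ if $k+1<\ell$, and $u_n$ if $k+1=\ell$. The current member at $s\cat0$ extends $q_s$, so it splits $\dot b_k$ in this region by (B) or (C). The region is contained in $v_s$, so each application preserves the inclusions in (4). Finally extend the members one at a time, copying each extension, to obtain (1) and (2) at level $n+1$.

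By elementarity each level can be found in $N$, and we choose the levels by a canonical recursion. Hence $M_\delta$ contains the array $\langle c^s_k:s\in2^{<\omega},k<\ell\rangle$ and a sequence of codes for $\langle f_{q_s}:s\in2^{<\omega}\rangle$.

For $y\in2^\omega$ let
\[f^y=\bigcup_nf_{q_{y\res n}}\quad\text{and}\quad c^y_k=\bigcup_nc_k^{y\res n}.\]
Both have length $\delta$. The separations in (3) are witnessed by ordinals in $N$, so
\begin{equation}\tag{$**$}
\text{if }y\ne y'\text{ and }y\res k=y'\res k,\text{ then }c^y_k\ne c^{y'}_k.
\end{equation}

\claim{12.1} For all $y\in2^\omega$ and $t\in2^\delta$ we have $f^y[t]\in K(t)$.

\pfclaim{12.1} There are three cases.

Case 1:\quad $t=c^y_k$ for some $k<\ell$. Let $Y=\{y'\in2^\omega:y'\res k=y\res k\}$. By $(**)$, the map $y'\mapsto c_k^{y'}$ is a continuous injection on the compact set $Y$. It is therefore a homeomorphism onto a closed subset of $2^\delta$. Define $h(c_k^{y'})=f^{y'}[c_k^{y'}]$ for $y'\in Y$, and let $h$ take the value $\emptyset$ off this closed set. The map $(y',t')\mapsto f^{y'}[t']$ is Borel, so $h$ is Borel. It is defined from $k$, $y\res k$ and the two arrays in $M_\delta$, so it has a code in $M_\delta$. Thus $f^y[t]=h(t)\in K(t)$.

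Case 2:\quad We are in case (C2) and $t=w\res\delta$. Since $w\in Z_{q^*}$, we have $f^y[t]=f_{q^*}[t\res\alpha_{q^*}]$. This belongs to $K(t)$ by $(*)$.

Case 3:\quad Neither of the above applies. Fix $x\in[t]$. We first find $m$ such that $x\notin v_s$ for all $s\supseteq y\res m$. As Case 2 fails, there is $m$ with $x\notin u_n$ for all $n\ge m$. If $x\res\rho$ is none of the $c_k$, this $m$ works. Otherwise fix $k$ with $x\res\rho=c_k$. As Case 1 fails, we can increase $m$ so that $c_k^{y\res m}\not\subseteq x$. Now let $s\supseteq y\res m$ and $k'<\ell$. If $c_{k'}\ne c_k$, then $x\notin[c^s_{k'}]$ because $c_{k'}\subseteq c^s_{k'}$. If $c_{k'}=c_k$, then $c^s_{k'}=c^s_k\supseteq c_k^{y\res m}$ by (A), and again $x\notin[c^s_{k'}]$. So $x\notin v_s$.

By (4) and induction on the length, $x\notin D(q_s,q_{s'})$ for all $s,s'\supseteq y\res m$ of equal length. Let $y'$ be $y\res m$ followed by zeros. Then $f^y[t]=f^{y'}[t]$, and $f^{y'}$ has a code in $M_\delta$. This proves the claim.

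\medskip

We also have $a\cap\delta=\pi(a)\in M_\delta$. By Lemma~\ref{basic}(3), each sequence $\langle q_{y\res n}:n<\omega\rangle$ has a lower bound. That bound forces $\dot b_0\res\delta=c^y_0$, so $c^y_0\in T_\delta$. By $(**)$ the nodes $c^y_0$ are pairwise distinct, although $T_\delta$ is countable. This is a contradiction.
\end{proof}

Now suppose that $\kappa$ is inaccessible in $V$. We define a countable support iteration $\langle\PP_\xi,\dot\QQ_\zeta:\xi\le\kappa,\ \zeta<\kappa\rangle$, writing $V^\xi$ for the extension by $\PP_\xi$. Let $\dot\QQ_\zeta$ name the forcing $\QQ(\dot a_\zeta)$ of $V^\zeta$, always defined from the same sequence $\vec M$. Here $\dot a_\zeta$ names the empty set if $\zeta$ is $0$ or a limit, and $\dot a_{\zeta+1}$ names a subset of $\omega_1$ in $V^{\zeta+1}\smallsetminus V^\zeta$. Such a set exists by Lemma~\ref{generic}(1).

The definition of $\dot\QQ_\zeta$ presupposes that $\PP_\zeta$ is $\omega$-distributive and that $\vec M$ is capturing in $V^\zeta$. The next two lemmas verify this by induction.

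\begin{lemma}\label{lower}
Suppose that $\PP_\xi$ has been defined. Let $N$ be a captured model containing $\vec M$ and the iteration up to $\xi$, with the names $\dot a_\zeta$. Let $\delta=N\cap\omega_1$, and let $\langle p_n:n<\omega\rangle$ be an $N$-generic sequence in $\PP_\xi$ such that
\[\langle\pi(p_n\res(\zeta+1)):n<\omega\rangle\in M_\delta\quad\text{for every }\zeta\in N\cap\xi.\]
Then the sequence has a lower bound $p$. It can be chosen so that, for each $\theta<\xi$, $p\res\theta$ depends only on $N$ and $\langle p_n\res\theta:n<\omega\rangle$.
\end{lemma}

\begin{proof}
The supports of the $p_n$ are contained in $N$. Let $p$ be trivial outside $N\cap\xi$. For $\zeta\in N\cap\xi$ let $p(\zeta)$ name the coordinatewise union of the $p_n(\zeta)$ if this is a condition, and the trivial condition otherwise. We show by induction on $\zeta\le\xi$ that $p\res\zeta\le p_n\res\zeta$ for all $n$. Only the step from $\zeta\in N\cap\xi$ to $\zeta+1$ needs an argument.

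The sequence $\langle p_n\res(\zeta+1):n<\omega\rangle$ is $N$-generic for $\PP_{\zeta+1}$. So the height of each $p_n(\zeta)$ is decided by some $p_m\res\zeta$, and it is less than $\delta$. Let $\alpha<\delta$. Since $\PP_\zeta$ is $\omega$-distributive, genericity gives an $n$ such that $p_n\res\zeta$ forces $p_n(\zeta)$ to have height at least $\alpha$, and decides both $f_{p_n(\zeta)}\res\alpha$ and $\dot a_\zeta\cap\alpha$. Hence there are $f$ and $a^*$ in $V$, with $f$ of length $\delta$, such that
\[p\res\zeta\forces\bigcup_nf_{p_n(\zeta)}=f\ \text{ and }\ \dot a_\zeta\cap\delta=a^*.\]
The decisions can be read off in $\bar N$ from $\langle\pi(p_n\res(\zeta+1)):n<\omega\rangle$. So $a^*\in M_\delta$, and $f$ has a code in $M_\delta$. By Lemma~\ref{basic}(3), $p\res\zeta$ forces that the union is a condition below every $p_n(\zeta)$.
\end{proof}

\begin{lemma}\label{iter}
For every $\xi\le\kappa$, the forcing $\PP_\xi$ is $\omega$-distributive and $\vec M$ is capturing in $V^\xi$. Moreover $\PP_\kappa$ has the $\kappa$-c.c., each subset of $\omega_1$ in $V^\kappa$ lies in some $V^\xi$ with $\xi<\kappa$, and $V^\kappa$ satisfies CH and $2^{\omega_1}=\omega_2=\kappa$.
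\end{lemma}

\begin{proof}
Assume the first sentence below $\xi$, so that $\PP_\xi$ is defined. Given a condition, a name $\dot X$ and a large $\lambda$, take $N\prec H(\lambda)$ as in Lemma~\ref{lower} containing the condition and $\dot X$. A canonical recursion gives an $N$-generic sequence below the condition whose image under $\pi$ is in $M_\delta$. By Lemma~\ref{lower} it has a lower bound $p$. If $\dot X$ names a countable sequence of ground model sets, then $p$ decides it. In any case $\bar N[\bar g]\in M_\delta$, so $p$ forces that $N[\dot G]$ is a captured model containing $\dot X$. This completes the induction.

Since $\kappa$ is inaccessible, each $\PP_\xi$ with $\xi<\kappa$ has a dense subset of size less than $\kappa$. The usual $\Delta$-system argument on supports gives the $\kappa$-c.c. It follows that subsets of $\omega_1$ appear at bounded stages, and that $2^{\omega_1}\le\kappa$ in $V^\kappa$. If $\mu<\kappa$ is an infinite cardinal of $V$, then $V^\mu$ contains the distinct sets $a_{\zeta+1}$, $\zeta<\mu$. So $|\mu|\le\omega_1$ in $V^{\mu+1}$ by Lemma~\ref{generic}(1). Finally, CH holds because no reals are added.
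\end{proof}

\begin{lemma}\label{noK}
The model $V^\kappa$ has no Kurepa tree.
\end{lemma}

\begin{proof}
Any $\omega_1$-tree $T$ of $V^\kappa$ lies in some $V^\theta$ with $\theta<\kappa$. By Lemma~\ref{generic}(1) it suffices to show that all of its branches are in $V^\theta$. Suppose that a branch first appears in $V^\xi$, where $\xi>\theta$. By Lemmas~\ref{nobranch} and~\ref{iter}, $\xi$ is a limit ordinal. Fix a $\PP_\theta$-name $\dot T$ for an $\omega_1$-tree, a $\PP_\xi$-name $\dot b$, and $p^*\in\PP_\xi$ forcing that $\dot b$ is a branch of $\dot T$ which is in no $V^\zeta$ with $\zeta<\xi$.

\claim{15.1} If $p\le p^*$ and $\zeta<\xi$, then there are $r,r'\le p$ which separate $\dot b$ and satisfy $r\res\zeta=r'\res\zeta$.

\pfclaim{15.1} Take a generic $G\subseteq\PP_\xi$ containing $p$, and let $G_\zeta$ be its restriction to $\PP_\zeta$. Consider the set of pairs $(\nu,i)$ such that some $r\le p$ with $r\res\zeta\in G_\zeta$ forces $\dot b(\nu)=i$. This set includes $\dot b_G$ and belongs to $V[G_\zeta]$, so it is not a function. Hence two such conditions separate $\dot b$. Replace their restrictions to $\zeta$ by a common extension. This proves the claim.

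\medskip

In $V$ take $N$ as in Lemma~\ref{lower}, containing also $\theta$, $\dot T$, $\dot b$ and $p^*$. From its enumeration read off a list $\langle E_n:n<\omega\rangle$ of the dense open subsets of $\PP_\xi$ in $N$, and ordinals $\theta\le\zeta_0<\zeta_1<\cdots$ cofinal in $N\cap\xi$. For distinct $s,s'\in2^n$ let $\Delta(s,s')$ be the first place where they differ. Call a family $\langle r_s:s\in2^n\rangle$ of conditions \emph{coherent} if
\[r_s\res\zeta_k=r_{s'}\res\zeta_k\quad\text{whenever }s\ne s'\text{ and }k=\Delta(s,s').\]
An extension $r\le r_s$ can be \emph{inserted} into a coherent family as follows. Replace $r_s$ by $r$, and for $s'\ne s$ replace the part of $r_{s'}$ below $\zeta_{\Delta(s,s')}$ by the corresponding part of $r$. Every member is extended, and the family remains coherent.

We choose coherent families $\langle p_s:s\in2^n\rangle$ in $N$ such that $p_s\in E_n$, $p_{s\cat i}\le p_s\le p^*$, and $p_{s\cat0}$ and $p_{s\cat1}$ separate $\dot b$. To pass from $n$ to $n+1$, start with $p_s$ at both $s\cat0$ and $s\cat1$, and treat each $s\in2^n$ in turn. When $s$ is reached, the members at $s\cat0$ and $s\cat1$ are still equal. Take extensions $r,r'$ of this condition as in Claim 15.1 with $\zeta=\zeta_n$. Insert $r$ at $s\cat0$, and then put $r'$ at $s\cat1$. The family is coherent because $r\res\zeta_n=r'\res\zeta_n$. After all $s$ have been treated, finitely many further insertions put every member into $E_{n+1}$. We choose the families by a canonical recursion, so that $\langle\pi(p_s):s\in2^{<\omega}\rangle\in M_\delta$.

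For each $y\in2^\omega$ the sequence $\langle p_{y\res n}:n<\omega\rangle$ is $N$-generic. Given $\zeta\in N\cap\xi$, take $k$ with $\zeta<\zeta_k$, and let $y'$ be $y\res k$ followed by zeros. By coherence,
\[p_{y\res n}\res(\zeta+1)=p_{y'\res n}\res(\zeta+1)\quad\text{for all }n.\]
Since $y'\in M_\delta$, the hypothesis of Lemma~\ref{lower} holds. Let $p_y$ be the lower bound it gives. As $\theta\le\zeta_0$, the condition $\bar p=p_y\res\theta$ does not depend on $y$.

Each $p_y$ decides $\dot b\res\delta$, say as $c^y$. The $c^y$ are pairwise distinct, because the separations are witnessed in $N$. Now $p_y\forces c^y\in\dot T$, and every extension of $\bar p$ in $\PP_\theta$ is compatible with $p_y$. So $\bar p\forces c^y\in\dot T$ for all $y\in2^\omega$. Since $\PP_\theta$ preserves $\omega_1$, the condition $\bar p$ forces $\dot T_\delta$ to be uncountable, a contradiction.
\end{proof}

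\begin{lemma}\label{yesK}
Let $W$ be an outer model of $V^\kappa$ with $\omega_2^W=\kappa$. If $W$ has a subset of $\omega_1^V$ which is not in $V^\kappa$, then $W$ has a Kurepa tree.
\end{lemma}

\begin{proof}
The only uncountable cardinal of $V^\kappa$ below $\kappa$ is $\omega_1^V$, so $\omega_1^W=\omega_1^V$. Work in $W$ and fix $x\in2^{\omega_1}\smallsetminus V^\kappa$. For $\zeta<\kappa$ let $F_\zeta$ be the sequence of Borel sets added by $\QQ_\zeta$, and let $C_\zeta$ be the set of limit points of $F_\zeta[x]$ below $\omega_1$. By Lemma~\ref{generic}(2), $C_\zeta$ is a club. Define a function $g_\zeta$ on $\omega_1$ by
\[g_\zeta(\gamma)=\begin{cases}a_\zeta\cap\gamma&\text{if }\gamma\in C_\zeta,\\ \emptyset&\text{otherwise.}\end{cases}\]
The union of the values of $g_\zeta$ is $a_\zeta$, so there are $\kappa$ distinct functions among the $g_\zeta$.

Fix $\beta<\omega_1$. The restriction $g_\zeta\res\beta$ is determined by the two sets
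\[F_\zeta[x]\cap\beta\quad\text{and}\quad a_\zeta\cap\sup(C_\zeta\cap\beta).\]
The supremum is either $0$ or a member of $C_\zeta$ which is at most $\beta$. By Lemma~\ref{generic}(2), the first set is in $K(x\res\beta)$ and the second is in $M_\beta$. These two collections are countable and do not depend on $\zeta$. So $\{g_\zeta\res\beta:\zeta<\kappa\}$ is countable for every $\beta$, and $W$ has a Kurepa tree.
\end{proof}

\begin{theorem}\label{main}
Let $\kappa$ be inaccessible. There is a generic extension $\bar V$, by an $\omega$-distributive $\kappa$-c.c.\ forcing, which satisfies CH and $2^{\omega_1}=\omega_2=\kappa$, has no Kurepa trees, and has the following properties.
\begin{enumerate}
\item Every outer model of $\bar V$ with the same $\omega_2$ and a new subset of $\omega_1$ has a Kurepa tree.
\item Every atomless small forcing in $\bar V$ creates a Kurepa tree. In particular, one Cohen real does.
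\item If $\kappa$ is the only inaccessible cardinal of $L$, then an outer model of $\bar V$ has a Kurepa tree if and only if it has a new subset of $\omega_1^{\bar V}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use Lemma~\ref{prep} to pass to a model $V$ with a capturing sequence. The cardinal $\kappa$ is still inaccessible there. Let $\bar V=V^\kappa$. Lemmas~\ref{iter}, \ref{noK} and~\ref{yesK} give everything up to and including (1).

An atomless small forcing adds a subset of $\omega_1$, namely a code for its generic filter, and it preserves all cardinals $\ge\kappa$. If $\omega_1$ is preserved in the extension, then (1) applies. If not, then $(2^{<\kappa})^V$ is a Kurepa tree there. This proves (2).

For (3), let $W$ be an outer model of $\bar V$. If $W$ has no new subset of $\omega_1^{\bar V}$, then it has the same $\omega_1$-trees as $\bar V$, with the same branches, and so it has no Kurepa tree. Conversely, suppose that $W$ has no Kurepa tree. By Solovay's theorem $\omega_2^W$ is inaccessible in $L$, so $\omega_2^W=\kappa$. By (1), $W$ has no new subset of $\omega_1$.
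\end{proof}

\noindent{\bf Remarks:}\quad (1) The hypothesis of Theorem~\ref{main}(3) costs no consistency strength. Let $\kappa$ be the least inaccessible cardinal of $L$, and start from $L$, cut off at the second inaccessible if there is one.

(2) The assumption about $\omega_2$ in Theorem~\ref{main}(1) cannot be dropped in general. If $\bar V$ has an inaccessible cardinal, then its L\'evy collapse adds subsets of $\omega_1$ and gives a model without Kurepa trees.

\section{Questions}

We do not know the answers to the following.

\begin{question}
Does PFA, or Martin's Maximum, imply that no small $\omega_1$-preserving forcing creates a Kurepa tree?
\end{question}

\begin{question}
Can one Cohen real create a Kurepa tree over a model of $MA_{\omega_1}$ that has none?
\end{question}

\begin{question}
Do Theorems~\ref{levy} and~\ref{main} have analogues for $\omega_2$-Kurepa trees and forcing notions of size $\omega_2$?
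\end{question}

\end{document}
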